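# Kaon decays to a light flavor aligned scalar at one loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the $K\to\pi\phi$ amplitudes for a general flavor aligned CP-even scalar through $\mathcal O(p^4)$ in chiral perturbation theory. We include all loops and counterterms of the octet weak Lagrangian, for arbitrary couplings of $\phi$ to light quarks, gluons and $\Delta S=1$ operators. These amplitudes were previously known at tree level, supplemented by one $\mathcal O(p^4)$ operator. The light quark couplings enter at tree level with a factor $m_\pi^2$, while the new strange quark terms scale as $m_K^4$ and can dominate. Whatever the low energy constants, no nonzero choice of the effective couplings makes the amplitude vanish over a range of $\phi$ masses. In particular, the blind spot at equal $u$, $d$ and $s$ couplings survives for at most two masses. Above the two-pion threshold we obtain a lower bound on the $K\to\pi\phi$ rate that contains no unknown constants.

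> *Nothing will come of nothing, but only at tree level.* King Lear (paraphrased)

## 1 Introduction

A light scalar singlet $\phi$ is among the simplest additions to the standard model, and rare kaon decays are among its most sensitive probes [1]. If $\phi$ only mixes with the Higgs, the top quark penguin dominates $K\to\pi\phi$. If it instead couples mainly to light quarks or gluons [2], the decay is a long-distance process, described by chiral perturbation theory (ChPT).

The leading order (LO) amplitude for a Higgs-like scalar was obtained in Ref. [3], and a general portal framework was developed in Ref. [4]. Delaunay, Kitahara, Soreq and Zupan [5] derived the LO amplitudes for a general flavor aligned scalar. They found that the amplitudes vanish when $\phi$ couples only to $u,d,s$, in proportion to their masses (the "$uds$ model"). They estimated the next-to-leading order (NLO) from one operator, and left the full calculation open. A complete NLO result exists for axion-like particles [6], but these do not couple to the flavor diagonal scalar densities.

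In this manuscript we complete the NLO calculation for the scalar. The main result is eq. (3.3). Two of its ingredients are known: the $K\pi$ scalar form factor [7], and the $K\to\pi$ matrix element of the weak Lagrangian with momentum insertion [8, 9]. We rederive these to keep the conventions uniform. The contributions of the three diagonal quark couplings and of the energy-momentum trace are, to our knowledge, new.

The paper is organized as follows. Section 2 fixes the interactions, section 3 gives the amplitudes and their checks, section 4 derives the consequences, and section 5 concludes. The derivation is in the appendices: the vertices in appendix A, the loops in appendix B, the counterterms in appendix C, and the two derivative couplings in appendix D.

## 2 Low energy interactions of $\phi$

### 2.1 Couplings to quarks and gluons

We start from the interactions of Ref. [5], with the gluon coupling $c_G^\phi$ traded for the trace $\Theta$ of the energy-momentum tensor [3]. With $\sigma=\phi/f$,

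$$
\mathcal L^\phi_{\rm int}=-\sigma\Big[K_\Theta\Theta+\sum_{q=u,d,s}K_qm_q\bar qq+K_W\mathcal L_{4q}^{\Delta S=1}-\big(\kappa_{sd}m_s\bar d_Ls_R+\kappa_{ds}m_d\bar d_Rs_L+{\rm h.c.}\big)\Big].
\tag{2.1}
$$

Here $K_\Theta=8\pi c_G^\phi/(9\alpha_s)$, $K_q=\kappa_q-K_\Theta$ and $K_W=2(\kappa_W-K_\Theta)$. The $uds$ model has $\kappa_u=\kappa_d=\kappa_s\equiv\kappa$, and no other couplings.

As in Ref. [5], we keep the CP-conserving octet part of the weak interactions and neglect electromagnetism. We set $m_u=m_d=\hat m$, but allow $\kappa_u\neq\kappa_d$. The $\eta'$ is integrated out.

### 2.2 Chiral Lagrangian

Let $U=\exp(i\sqrt2\Phi/F)$, with $F\simeq92.2$ MeV and $\Phi_{12}=\pi^+$. Define $L_\mu=iU^\dagger\partial_\mu U$ and $\chi_\pm=U^\dagger\chi\pm\chi^\dagger U$. At LO,

$$
\mathcal L_2=\frac{F^2}{4}\big\langle(1-\gamma_1\lambda_6)L_\mu L^\mu+(1-\gamma_2\lambda_6)\chi_+\big\rangle ,\qquad |\gamma_1|\simeq3.1\times10^{-7}.
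\tag{2.2}
$$

The quark couplings enter through $\chi\to\chi+\sigma\xi$, where $\chi=2B_0\,{\rm diag}(m_q)$ and $\xi=2B_0\,{\rm diag}(K_qm_q)$. We absorb the weak mass term $\gamma_2$ into $\chi$ at all orders.

At $\mathcal O(p^4)$ we need the strong constants $L_{4},\dots,L_8$ [10] and the weak Lagrangian $-\frac14\gamma_1\sum_iN_iW_i$ [11, 12]. For a constant spurion $\lambda_6$, seven operators have parity-even terms with two mesons:

$$
\begin{aligned}
&W_5=\langle\lambda_6\{\chi_+,L_\mu L^\mu\}\rangle,\quad W_6=\langle\lambda_6L_\mu\rangle\langle L^\mu\chi_+\rangle,\quad W_8=\langle\lambda_6L_\mu L^\mu\rangle\langle\chi_+\rangle,\\
&W_{10}=\langle\lambda_6\chi_+^2\rangle,\quad W_{11}=\langle\lambda_6\chi_+\rangle\langle\chi_+\rangle,\quad W_{12}=\langle\lambda_6\chi_-^2\rangle,\quad W_{13}=\langle\lambda_6\chi_-\rangle\langle\chi_-\rangle .
\end{aligned}
\tag{2.3}
$$

The operator retained in Ref. [5] is $W_8$, with coefficient $E_{14}=-\gamma_1N_8/4$. It is convenient to use

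$$
\hat N_8=N_8-4L_4,\qquad \hat N_{12}=N_{12}+4L_8,\qquad \hat N_{13}=N_{13}+8L_7 .
$$

The couplings $K_\Theta$ and $K_W$ each bring three more constants, $n_{1,2,3}$ and $n_{4,5,6}$ (appendix D).

## 3 Kaon decays involving $\phi$ at $\mathcal O(p^4)$

### 3.1 Decay amplitudes

We write $t=m_\phi^2$, $\Delta=m_K^2-m_\pi^2$, $\Sigma=m_K^2+m_\pi^2$, $y=p_K\cdot p_\pi=(\Sigma-t)/2$ and $r_s=m_s/\hat m$. In the loops $3m_\eta^2=4m_K^2-m_\pi^2$. The loop functions are

$$
I_i=\frac{m_i^2}{16\pi^2}\log\frac{m_i^2}{\mu^2},\qquad
J_{ij}=-\frac1{16\pi^2}\Big[1+\int_0^1\!dx\log\frac{xm_i^2+(1-x)m_j^2-x(1-x)t-i0}{\mu^2}\Big],
\tag{3.1}
$$

with $J_i=J_{ii}$ and $\bar J=J(t)-J(0)$.

We decompose the source as $\xi=c_\chi\chi+c_1\mathbb 1+c_u\,{\rm diag}(1,0,0)$, so that

$$
c_\chi=\frac{r_sK_s-K_d}{r_s-1},\qquad c_1=-\frac{r_sm_\pi^2}{r_s-1}(\kappa_s-\kappa_d),\qquad c_u=m_\pi^2(\kappa_u-\kappa_d).
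\tag{3.2}
$$

Through $\mathcal O(p^4)$, and in terms of physical meson masses,

$$
\boxed{\,f\mathcal M(K^+\to\pi^+\phi)=\zeta\,\Delta f_0(t)-\gamma_1\big[c_\chi\mathcal A_\chi+c_1\mathcal A_1+c_u\mathcal A_u^++K_\Theta\mathcal A_\Theta-K_W\mathcal A_W\big]\,}
\tag{3.3}
$$

Here $f_0$ is the $K\pi$ scalar form factor, eq. (B.5), and

$$
\zeta=\frac{r_s\kappa_{sd}^*+\kappa_{ds}^*-\gamma_2K_W(r_s+1)}{2(r_s-1)}+\frac{r_s(\gamma_1-\gamma_2)(\kappa_s-\kappa_d)}{(r_s-1)^2}.
\tag{3.4}
$$

The amplitude $-f\mathcal M(K_L\to\pi^0\phi)$ follows from eq. (3.3) with $\zeta\to{\rm Re}\,\zeta$ and $\mathcal A_u^+\to\mathcal A_u^0$. For the $K_S$ decay, $f|\mathcal M|=|{\rm Im}\,\zeta|\,\Delta f_0$.

To display the functions we introduce

$$
\begin{aligned}
&\tau_\pi=\tfrac18(2t+m_K^2-2m_\pi^2),\qquad \tau_K=\tfrac14(\Sigma-t),\qquad \tau_\eta=\tfrac1{24}m_K^2,\\
&\omega=2m_K^2N_5+(2m_K^2+m_\pi^2)\hat N_8,\\
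&\nu=m_K^2\big[2m_K^2N_{10}+(2m_K^2+m_\pi^2)N_{11}+2m_\pi^2\hat N_{12}\big].
\end{aligned}
\tag{3.5}
$$

With sums running over $i=\pi,K,\eta$, the quark couplings multiply

$$
F^2\mathcal A_\chi=\sum_i\tau_im_i^2J_i+y\,\omega-\nu ,
\tag{3.6}
$$

$$
\begin{aligned}
F^2\mathcal A_1={}&\sum_i\tau_iJ_i+\tfrac1{24}(3I_\pi-12I_K-I_\eta)+y(2N_5+3\hat N_8)+\omega\\
&-4m_K^2N_{10}-(5m_K^2+m_\pi^2)N_{11}-2\Sigma\hat N_{12},
\end{aligned}
\tag{3.7}
$$

$$
\begin{aligned}
F^2\mathcal A_u^+={}&\tfrac14F^2+\tfrac12\tau_\pi J_\pi+\tfrac1{16}(t-\Delta)J_K+\tfrac16\tau_\eta J_\eta+\tfrac1{16}\Big[tJ_{K\pi}-\frac{\Delta^2}{t}\bar J_{K\pi}\Big]\\
&+\tfrac1{48}\Big[(9t-7m_K^2-5m_\pi^2)J_{\pi\eta}-\frac{4\Delta^2}{t}\bar J_{\pi\eta}\Big]+\tfrac1{32}(I_\pi-4I_K+3I_\eta)\\
&+y(\hat N_8-2L_5)+\tfrac12\omega-\Delta(N_{10}+L_5)-m_K^2(N_{11}-4L_8)-\Sigma\hat N_{12},
\end{aligned}
\tag{3.8}
$$

$$
\begin{aligned}
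F^2\mathcal A_u^0={}&\tfrac12\tau_\pi J_\pi+\tfrac12\tau_KJ_K+\tfrac16\tau_\eta J_\eta+\tfrac1{24}m_K^2J_{\pi\eta}\\
&+\tfrac1{16}\Big[(3t-2\Sigma)J_{K\pi}-\frac{\Delta^2}{t}\bar J_{K\pi}+(5m_K^2-m_\pi^2)J_{K\pi}(0)\Big]\\
&+y(\hat N_8-N_6)-m_K^2\big(2N_6+N_{11}-4\hat N_{12}-6\hat N_{13}\big).
\end{aligned}
\tag{3.9}
$$

The two remaining functions are

$$
F^2\mathcal A_\Theta=\sum_i\tau_i\big(tJ_i+2m_i^2\bar J_i\big)+n_1m_K^2t+n_2\,ty+n_3(\Delta^2-t^2),
\tag{3.10}
$$

$$
\begin{aligned}
F^2\mathcal A_W={}&\tfrac12y\,(F^2+b_{K\pi}+b_{K\eta})+\tfrac13\Delta\,b_{K\eta}\\
&+\tfrac1{24}\big[3yI_\pi-(7m_K^2+m_\pi^2)I_K+(y+2t-5m_K^2-m_\pi^2)I_\eta\big]\\
&+y(\omega-2\Sigma L_5)-\nu+8m_K^2m_\pi^2L_8+n_4\,ty+n_5m_K^2t+n_6\Delta(t+\Delta),
\end{aligned}
\tag{3.11}
$$

where

$$
b_{K\pi}=\tfrac18\Big[(5t-2\Sigma)J_{K\pi}-\frac{3\Delta^2}{t}\bar J_{K\pi}\Big],\qquad
b_{K\eta}=\tfrac1{24}\Big[(3t-2\Sigma)J_{K\eta}-\frac{\Delta^2}{t}\bar J_{K\eta}\Big].
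$$

All low energy constants are renormalized at the scale $\mu$. Eq. (3.9) is the first nonzero dependence of $K_L\to\pi^0\phi$ on $\kappa_u$.

### 3.2 Checks

At LO, $f_0=1$, $\mathcal A_u^+=1/4$ and $\mathcal A_W=y/2$, while the other functions vanish. This reproduces Ref. [5] for $m_u=m_d$.

In dimensional regularization the bare quantities are $I_i+2m_i^2\Lambda$, $J-2\Lambda$, $L_i+\Gamma_i\Lambda$ and $N_i+Z_i\Lambda$. Here $\Lambda$ is the subtraction of Ref. [10], with pole $1/[16\pi^2(d-4)]$. The published coefficients are [10, 12]

$$
\Gamma_{4,5,6,7,8}=\tfrac18,\tfrac38,\tfrac{11}{144},0,\tfrac5{48};\qquad
Z_{5,6,8,10,11,12,13}=\tfrac32,-\tfrac14,-\tfrac12,\tfrac23,-\tfrac{13}{18},-\tfrac5{12},0 .
$$

The loops in eqs. (3.6)–(3.9) have the following coefficients of $\Lambda$:

$$
\begin{aligned}
F^2\mathcal A_\chi:&\ \ \tfrac12t\Delta-\tfrac1{18}(11m_K^4+13m_K^2m_\pi^2-9m_\pi^4), &
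F^2\mathcal A_1:&\ \ -\tfrac1{18}(35m_K^2-5m_\pi^2),\\
F^2\mathcal A_u^+:&\ \ -\tfrac78t+\tfrac1{18}(5m_K^2+6m_\pi^2), &
F^2\mathcal A_u^0:&\ \ -\tfrac1{72}(27t+61m_K^2-27m_\pi^2).
\end{aligned}
$$

In each case the counterterms give exactly the opposite. Since the $Z_i$ do not enter the loop calculation, this is an independent check.

The divergences left in $\mathcal A_\Theta$ and $\mathcal A_W$ have the forms allowed by symmetry. They are removed by $n_i\to n_i+z_i\Lambda$, with $z_i=(\frac56,0,0,\frac34,-\frac5{12},\frac58)$. Finally, eq. (B.5) gives $f_0(0)=0.977$, the known one-loop value [7].

## 4 Phenomenology of a general flavor aligned scalar

### 4.1 Absence of blind directions

The amplitude depends on six effective couplings: $K_u$, $K_d$, $K_s$, $K_\Theta$, $K_W$ and $\zeta$. At LO it is linear in $t$, so many combinations cancel for every $m_\phi$. At NLO none does.

To see this, suppose that eq. (3.3) vanishes on an interval of $t$. By analyticity it then vanishes identically. The bubbles have distinct branch points, so the coefficient of each must vanish:

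1. The coefficient of $J_\pi$ is proportional to $\tau_\pi G$, where
$$
G(t)=\tfrac12m_\pi^2(K_u+K_d)+K_\Theta(t+2m_\pi^2).
\tag{4.1}
$$
This forces $K_\Theta=0$ and $K_u=-K_d$.
2. The coefficient of $J_{\pi\eta}$ is proportional to $c_u$. Hence $K_u=K_d=0$.
3. The coefficient of $J_K$ is then proportional to $\tau_KK_s$. Hence $K_s=0$.
4. The coefficient of $J_{K\pi}$ is then proportional to $\zeta\Delta+\gamma_1K_Wy/2$. Hence $\zeta=K_W=0$.

The same argument applies to $K_L$, with $\zeta\to{\rm Re}\,\zeta$.

For the $uds$ model we can say more. Here $f\mathcal M=-\gamma_1\kappa\mathcal A_\chi$, and the counterterms are linear in $t$, so

$$
F^2\frac{d^2\mathcal A_\chi}{dt^2}=\sum_i\tau_im_i^2J_i''+\tfrac12\big(m_\pi^2J_\pi'-m_K^2J_K'\big).
\tag{4.2}
$$

For $0\le t<4m_\pi^2$, all $\tau_i$ and $J_i''$ are positive. Moreover,

$$
16\pi^2m_i^2J_i'=\int_0^1dx\,\frac{x(1-x)}{1-x(1-x)\,t/m_i^2}
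$$

increases with $t/m_i^2$, so the last term in eq. (4.2) is not negative. Thus $\mathcal A_\chi$ is strictly convex up to the two-pion threshold, and above threshold its imaginary part is nonzero. For any values of the $N_i$, the $uds$ amplitude therefore vanishes for at most two masses, neither of them above $2m_\pi$.

### 4.2 Light scalar above the two-pion threshold

For $2m_\pi<m_\phi<m_K-m_\pi$, only $J_\pi$ has an absorptive part. It equals $\beta/16\pi$, with $\beta=\sqrt{1-4m_\pi^2/t}$. The absorptive part of the amplitude is then

$$
|\mathcal M_{\rm abs}|=\frac{|\gamma_1|\,\tau_\pi\beta\,|G|}{16\pi F^2f}.
\tag{4.3}
$$

No counterterm can cancel it. The contribution of ${\rm Im}\,\zeta$ has opposite signs for $K^+$ and $K^-$, and is absent for $K_L$. Hence $|\mathcal M|^2\ge|\mathcal M_{\rm abs}|^2$, both for $K_L$ and for the $K^\pm$ average.

The same function $G$ sets the LO width $\Gamma(\phi\to\pi\pi)=3\beta G^2/(32\pi f^2m_\phi)$. Using $\Gamma(K\to\pi\phi)=p|\mathcal M|^2/(8\pi m_K^2)$, with $p$ the decay momentum, we can eliminate all couplings of $\phi$:

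$$
\Gamma(K\to\pi\phi)\ \ge\ \frac{\gamma_1^2\,\tau_\pi^2\,\beta\,p\,m_\phi}{192\pi^2m_K^2F^4}\;\Gamma(\phi\to\pi\pi).
\tag{4.4}
$$

This holds at the order we work, for any of the interactions in eq. (2.1).

For $m_\phi=320$ MeV it reads ${\rm BR}(K^\pm\to\pi^\pm\phi)\ge1.9\,\Gamma(\phi\to\pi\pi)/{\rm GeV}$. In the $uds$ model this gives ${\rm BR}\ge3.2\times10^{-5}\,(\kappa\,{\rm GeV}/f)^2$. This floor is already more than three times the rate that follows from the estimate of Ref. [5] with $E_{14}=10^{-11}$.

### 4.3 Light scalar decaying invisibly

Below threshold the size of the amplitude depends on the poorly known $N_i$. Table 1 lists the loop contributions, for $m_\pi=139.6$ MeV and $m_K=493.7$ MeV.

| | tree | loops | $d({\rm loops})/d\log\mu$ |
|---|---|---|---|
| $\mathcal A_\chi$ [GeV²] | 0 | −0.0013 | 0.029 |
| $\mathcal A_1$ | 0 | 0.118 | 0.35 |
| $\mathcal A_u^+$ | 0.25 | 0.009 | −0.055 |
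| $\mathcal A_u^0$ | 0 | 0.040 | 0.15 |
| $\mathcal A_W$ [GeV²] | 0.066 | 0.014 | 0.036 |

*Table 1: Values at $m_\phi=0$ and $\mu=0.77$ GeV. The loop part of $\mathcal A_\Theta$ vanishes at this mass.*

In particular,

$$
\mathcal A_\chi(0)=\big[-0.0013+7.5N_5+7.8\hat N_8-14.0N_{10}-14.5N_{11}-1.1\hat N_{12}\big]\ {\rm GeV}^2 .
\tag{4.5}
$$

The estimate of Ref. [5] corresponds to $|\mathcal A_\chi(0)|=0.001$ GeV². The counterterms run by about thirty times this amount per unit of $\log\mu$, so such a small value would require a cancellation.

The function $\mathcal A_\chi$ also matters away from the blind spot, because $c_\chi\simeq K_s$ is not suppressed by $m_\pi^2$. For a scalar coupled only to the strange quark, the LO amplitude is $f\mathcal M\simeq0.009\,(\gamma_1-\gamma_2)\kappa_s$ GeV². This is smaller than the natural size of the NLO term, so a LO bound on $\kappa_s$ is not reliable.

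For illustration we use the factorization model [12], in which the currents in the $\gamma_1$ operator are replaced by their $\mathcal O(p^4)$ form. It gives $N_5=-2L_5$, $N_8=8L_4+4L_5$ and $N_{10,11,12}=0$. With $(L_4,L_5,L_8)=(0,1.2,0.5)\times10^{-3}$ [13], we find $\mathcal A_\chi(0)\simeq0.016$ GeV². Imposing these values at $\mu$ between 0.5 and 1 GeV gives the range 0.003–0.024 GeV².

For a very light invisible scalar in the $uds$ model, ${\rm BR}(K^+\to\pi^+\phi)=67\,(\kappa\mathcal A_\chi/f)^2\,{\rm GeV}^{-2}$. The NA62 limit of about $3\times10^{-11}$ [1] then implies $f/|\kappa|\gtrsim24$ TeV, with a range of 5–35 TeV. The single-operator estimate gives 1.5 TeV for the same limit. Unlike the results of sections 4.1 and 4.2, these numbers depend on a model for the $N_i$.

## 5 Conclusions

We have obtained the complete octet $\mathcal O(p^4)$ amplitudes for kaon decays to a general flavor aligned scalar. They remove every mass-independent blind direction of the LO result, and give an irreducible production rate above the two-pion threshold. They also contain the first dependence on $\kappa_s$ that is not suppressed by $m_\pi^2$.

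A model-independent bound on $\kappa_s$ below threshold still requires the two combinations $\omega$ and $\nu$. These could be extracted from the quark mass dependence of lattice $K\to\pi$ and $K\to$ vacuum matrix elements [9]. The 27-plet, electromagnetic and $m_d-m_u$ corrections to the loops are left for future work.

## A Vertices in the mass basis

We write $w=-\gamma_1$, label $u,d,s$ by $1,2,3$, and take all momenta incoming, with $s_{jk}=(p_j+p_k)^2$. Since $K\to\pi\phi$ conserves parity, only vertices with an even number of mesons contribute at first order in the weak interaction.

**Weak mass term.** The Hermitian part of $(\chi+\sigma\xi)(1-\gamma_2\lambda_6)$ has the off-diagonal entry $-\frac12\gamma_2[\chi_2+\chi_3+\sigma(\xi_2+\xi_3)]$. A vector rotation removes the constant part and leaves $\xi_{23}=-\gamma_2c_1$. The coupling $K_W$ adds $\frac12\gamma_2K_W(\chi_2+\chi_3)$ to this entry.

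A source $\xi_{23}$ contributes $-\frac12\xi_{23}F_S$ to $f\mathcal M$, where

$$
F_S=\frac{\langle\pi^+|\bar sd|K^+\rangle}{B_0}=\frac{\Delta f_0}{B_0(m_s-\hat m)} .
$$

Together with $\kappa_{sd,ds}$, this gives all terms in $\zeta$ except the one proportional to $\gamma_1$.

**Expansion.** With $Z=1+w\lambda_6$, the quadratic Lagrangian is $\frac12\langle Z\partial\Phi\,\partial\Phi\rangle-\frac12\langle\chi\Phi^2\rangle$. In units of $1/12F^2$, the quartic term is $\langle\chi\Phi^4\rangle+v\,\langle Z\Phi_1\Phi_2\Phi_3\Phi_4\rangle$, with

$$
v=2p_1\!\cdot\!p_2+2p_3\!\cdot\!p_4+p_1\!\cdot\!p_4-p_1\!\cdot\!p_3-p_2\!\cdot\!p_4-3p_2\!\cdot\!p_3 .
\tag{A.1}
$$

If the four momenta sum to zero, $v=3s_{12}-2p_1^2-2p_4^2$. The strong vertex for one cyclic ordering is therefore

$$
V_{\rm str}=-2\Big(3s_{13}-\sum p^2\Big)+\sum\chi_j ,
\tag{A.2}
$$

where the last sum runs over the four flavor lines.

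**Field redefinitions.** We make two traceless changes of variables. The first passes to normal coordinates [14]:

$$
\delta\Phi=\frac{w}{12F^2}\big(\lambda_6\Phi^3+\Phi^3\lambda_6-\Phi\lambda_6\Phi^2-\Phi^2\lambda_6\Phi\big).
$$

For the monomial $\Phi_{2j}\Phi_{jk}\Phi_{kl}\Phi_{l3}$, it replaces $v$ by $3s_{12}-\sum p^2+\chi_k-\frac12(\chi_2+\chi_3)$.

The second diagonalizes the quadratic Lagrangian, following Ref. [15]:

$$
\delta\Phi_{j2}=-\frac{w(\chi_j+\chi_3)}{4\Delta}\Phi_{j3},\qquad
\delta\Phi_{j3}=\frac{w(\chi_j+\chi_2)}{4\Delta}\Phi_{j2},
\tag{A.3}
$$

plus the conjugate variation of the first index.

We insert eq. (A.3) into the first and last legs of eq. (A.2). The coefficient of $\Phi_{2j}\Phi_{jk}\Phi_{kl}\Phi_{l3}$, in units of $w/12F^2$, becomes

$$
\Big(3s_{12}-\sum p^2\Big)+r\Big(3s_{13}-\sum p^2\Big)+C[\chi]+\sigma C[\xi],\qquad r=1+\delta_{l3}-\delta_{j3},
\tag{A.4}
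$$

where, with $\bar x=(x_2+x_3)/2$,

$$
C[x]=x_k-\bar x-\frac r2(x_j+x_k+x_l+\bar x)+\frac{x_3-x_2}{8\Delta}\big(2m_K^2+\chi_j+\chi_l\big).
\tag{A.5}
$$

The flavor-changing bilinear source is

$$
\sigma w\big[\tfrac12c_1(\Phi^2)_{23}+\tfrac14c_uK^+\pi^-\big]+{\rm h.c.}
\tag{A.6}
$$

The flavor-conserving source vertices are $S=-(\xi_j+\xi_k)/2$ for $\Phi_{jk}$ with $j\ne k$, and

$$
S_{\pi^0\pi^0}=-\frac{\xi_1+\xi_2}{2},\qquad S_{\eta\eta}=-\frac{\xi_1+\xi_2+4\xi_3}{6},\qquad S_{\eta\pi^0}=-\frac{\xi_1-\xi_2}{2\sqrt3}.
$$

**Projection.** Consider an external kaon and pion, and an internal pair $ii'$. The coefficient of the corresponding monomial has the form

$$
a\Big(3t-\sum p^2\Big)+b\,(s-u)+c ,
\tag{A.7}
$$

where $s$ is the squared invariant mass of the external kaon and meson $i$.

In eq. (A.4) one has $a=1-r/2$ if the external pair occupies slots (12) or (34). For (13) or (24), $a=r-\frac12$, and for (14) or (23), $a=-(1+r)/2$.

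The monomials with external $K^+\pi^-$ are $jkl=111$, 113, 121, 131, 132, 133, 211, 213, 221 and 321. For example, 121 is $\pi^-\pi^+\pi^-K^+$. Its two assignments give $a=-1+\frac12$ and $c=-2m_K^2$. Table 2 lists the sums over all monomials.

| $ii'$ | external $K^+\pi^-$ | external $K_L\pi^0$ |
|---|---|---|
| $\pi^+\pi^-$ | $(-\frac12,\cdot,-2m_K^2)$ | $(1,\cdot,m_K^2)$ |
| $\pi^0\pi^0$ | $(-\frac12,\cdot,-\frac12m_K^2)$ | $(0,\cdot,\frac32m_K^2)$ |
| $K^+K^-$ | $(-\frac12,\cdot,-2m_\pi^2)$ | $(-1,\cdot,2m_\pi^2)$ |
| $K^0\bar K^0$ | $(\frac32,\cdot,0)$ | $(0,\cdot,0)$ |
| $\eta\eta$ | $(0,\cdot,-\frac12m_K^2)$ | $(0,\cdot,\frac12m_K^2)$ |
| $\eta\pi^0$ | $-\frac{3\sqrt3}2(1,1,0)$ | $(0,0,\sqrt3m_K^2)$ |
| $K^+\pi^-$ | $(1,3,2\Sigma)$ | $(-3,-3,0)$ |
| $K^0\pi^0$ | $-\frac3{\sqrt2}(1,1,0)$ | |
| $K^0\eta$ | $\frac1{\sqrt6}(-3,9,-4\Delta)$ | |

*Table 2: The coefficients $(a,b,c)$. The first six rows are weak vertices, in units of $w/12F^2$. The last three are strong vertices, in units of $1/12F^2$, labeled by the fields in eq. (A.6). Dots and blanks are not needed.*

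Summed over an isospin multiplet, the on-shell $S$-wave weak vertex for $K^+\pi^-$ equals $-w\tau_i/F^2$. The first two rows reproduce the tree-level $K\to3\pi$ amplitudes.

## B Loops for the quark couplings

In the mass basis there are only tadpoles and $t$-channel bubbles. We work in units of $w/12F^2$, and a triplet of numbers denotes the coefficients of $(I_\pi,I_K,I_\eta)$. There are four contributions.

**Bubbles.** In eq. (A.7), each off-shell factor $k^2-m^2$ cancels a propagator. The term $s-u$ projects onto $-\Delta(k_i^2-k_{i'}^2)/t$. Each pair therefore gives

$$
S_{ii'}\Big\{\big[a(3t-\Sigma-m_i^2-m_{i'}^2)+c\big]J_{ii'}-b\,\frac{\Delta(m_i^2-m_{i'}^2)}{t}\bar J_{ii'}+a(I_i+I_{i'})\Big\}.
\tag{B.1}
$$

**Mixing.** The self-energy in the effective Lagrangian is $\Pi(p^2)=\sum_iI_i[c-2a(p^2+m_i^2)]$. Table 2 gives

$$
\Pi_{\pi K}=\big(2p^2+2m_\pi^2-\tfrac52m_K^2,\ -2p^2-2\Sigma,\ -\tfrac12m_K^2\big),
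\tag{B.2}
$$

and $\Pi_{\pi^0K_L}=-\Pi_{\pi K}$. The $c$ terms of eq. (A.4) give $\Pi_{\eta K_L}=m_K^2(9,0,1)/(2\sqrt3)$. The contribution to the amplitude is

$$
\frac{S_{KK}\,\Pi_{\pi K}(m_\pi^2)}{\Delta}-\sum_{X=\pi,\eta}\frac{S_{\pi X}\,\Pi_{XK}(m_K^2)}{m_K^2-m_X^2}.
\tag{B.3}
$$

**Source tadpoles.** We contract $C[\xi]$ over the ten monomials listed in appendix A. With $g=\frac12c_\chi\Sigma-\frac34(\xi_2+\xi_3)$ and $h=g+\frac12\xi_2-\xi_1$, the result is

$$
\big(\tfrac52h,\ \ 3g+\xi_3-\tfrac52\xi_1+c_\chi m_K^2,\ \ \tfrac12h\big).
\tag{B.4}
$$

For $K_L\pi^0$ with $\xi={\rm diag}(1,0,0)$, the monomials 122 and 212 cancel, while 231 and 311 give $(0,\frac32,0)$.

**Wave functions.** Eq. (A.2) gives $\Pi_\pi'=-(8,4,0)$ and $\Pi_K'=-(3,6,3)$ in units of $1/12F^2$. The tree amplitude is thus multiplied by $1+\frac12(11,10,3)$ in these units.

Table 3 collects all terms proportional to $I_i$.

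| source | source tadpoles | mixing | bubbles | wave functions |
|---|---|---|---|---|
| $\chi$ | $-(\frac52m_K^2,2m_\pi^2,\frac12m_K^2)$ | $(\frac52m_K^2-2m_\pi^2,2\Sigma,\frac12m_K^2)$ | $(2m_\pi^2,-2m_K^2,0)$ | 0 |
| $\mathbb 1$ | $-(5,6,1)$ | $(2,-2,0)$ | $(2,-2,0)$ | see text |
| $u$, $K^+$ | $-(\frac52,\frac52,\frac12)$ | $(1,-1,0)$ | $(2,\frac34,\frac34)$ | $\frac18(11,10,3)$ |
| $u$, $K_L$ | $(0,\frac32,0)$ | $\frac{2m_K^2+m_\pi^2}{\Delta}(-1,1,0)$ | $(-\frac74,\frac14,0)$ | 0 |

*Table 3: Tadpole contributions. The second row excludes the flavor-changing bubbles.*

For $\xi=\chi$ the tadpoles cancel. The bubbles then give the loops in eq. (3.6).

For a pure source $\xi_{23}$, the same rules apply, with source tadpoles $-(5,8,1)/12F^2$ relative to the tree amplitude. Including the counterterms, they give the known result [7]

$$
F^2(F_S-1)=b_{K\pi}+b_{K\eta}+\tfrac1{12}(3I_\pi+I_\eta)+4L_5t+8(2L_8-L_5)\Sigma+8(2L_6-L_4)(2m_K^2+m_\pi^2).
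\tag{B.5}
$$

For $\xi=\mathbb 1$, the tree term, the flavor-changing bubbles and the wave functions therefore sum to $\frac12wF_S+(\frac52,4,\frac12)$. The first piece is the $\gamma_1$ term in $\zeta$. The second, added to table 3, gives $(\frac32,-6,-\frac12)$, as in eq. (3.7).

The third row of table 3 sums to $(\frac{15}8,-\frac32,\frac58)$. In the tree term we express $2B_0\hat m$ through the physical mass [10],

$$
\frac{m_\pi^2}{2B_0\hat m}=1+\frac1{F^2}\Big[\tfrac16(3I_\pi-I_\eta)+8(2L_8-L_5)m_\pi^2+8(2L_6-L_4)(2m_K^2+m_\pi^2)\Big].
\tag{B.6}
$$

This adds $(-\frac32,0,\frac12)$ and gives the loops in eq. (3.8).

The last row gives those in eq. (3.9), after using $I_K-I_\pi=-\Delta J_{K\pi}(0)$ and including the overall sign of the $K_L$ amplitude. For isoscalar sources, the $\Delta I=1/2$ rule relates the neutral amplitude to the charged one.

## C Counterterms

In this appendix $\chi_j$ includes the source, and a dot denotes $\partial/\partial\sigma$ at $\sigma=0$.

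For the charged mesons, the strong counterterms add $(z_{jk}|\partial\Phi_{jk}|^2-h_{jk}|\Phi_{jk}|^2)/F^2$ to the Lagrangian, with

$$
z_{jk}=8L_4\langle\chi\rangle+4L_5(\chi_j+\chi_k),\qquad h_{jk}=4(\chi_j+\chi_k)\big[2L_6\langle\chi\rangle+L_8(\chi_j+\chi_k)\big].
$$

Combining these with eqs. (2.3) and (A.3) gives the mixing term $(w/F^2)(\Omega\,\partial K^+\!\cdot\partial\pi^--\mathcal N K^+\pi^-)$, where

$$
\begin{aligned}
\Omega={}&(\chi_2+\chi_3)N_5+\langle\chi\rangle N_8+\frac{m_\pi^2z_{13}-m_K^2z_{12}}{2\Delta},\\
2\mathcal N={}&\big[(\chi_1-\chi_2)(\chi_3-\chi_1)+(\chi_2+\chi_3)^2\big]N_{10}+(\chi_2+\chi_3)\langle\chi\rangle N_{11}\\
&+(\chi_1+\chi_2)(\chi_1+\chi_3)N_{12}+\frac{m_\pi^2h_{13}-m_K^2h_{12}}{\Delta}.
\end{aligned}
$$

The explicit meson masses do not depend on $\sigma$. At $\sigma=0$ one has $\Omega=\omega$ and $\mathcal N=\nu$.

Adding the direct vertex, eq. (B.3) and the wave functions gives, in units of $w/F^2$,

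$$
y\dot\Omega-\dot{\mathcal N}+c_\chi\nu+\big(\tfrac12c_1+\tfrac14c_u\big)\big[2\omega-\tfrac12(z_{12}+z_{13})\big].
\tag{C.1}
$$

After removing the counterterms already contained in eqs. (B.5) and (B.6), this yields the remaining terms in eqs. (3.6)–(3.8).

For the neutral kaon, with only $\chi_1$ depending on $\sigma$, the same steps give the Lagrangian, in units of $w/F^2$,

$$
\begin{aligned}
&\partial K^0\!\cdot\big\{N_6\langle\chi\,\partial\Phi\rangle-\big[2m_K^2N_5+\langle\chi\rangle\hat N_8\big]\partial\Phi_{11}\big\}\\
&+m_K^2K^0\big\{\big[2m_K^2N_{10}+\langle\chi\rangle N_{11}\big]\Phi_{11}-2\hat N_{12}(\chi_2\Phi_{22}+\chi_3\Phi_{33})-2\hat N_{13}\langle\chi\Phi\rangle\big\}.
\end{aligned}
$$

The direct $K_L\pi^0\phi$ vertex is $y(N_6-\hat N_8)+m_K^2(N_{11}-2\hat N_{13})$. At $p^2=m_K^2$, the propagators from $\Phi_{11}$ to $\Phi_{11}$, $\Phi_{22}$ and $\Phi_{33}$ are $0$, $-1/\Delta$ and $1/\Delta$. The pole diagrams thus add $m_K^2(2N_6-4\hat N_{12}-4\hat N_{13})$. Minus the sum is the last line of eq. (3.9).

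## D Couplings to $\Theta$ and to the weak Lagrangian

**The trace $\Theta$.** The interaction $-\sigma\Theta$ is the linear response to the metric $e^{2\sigma}\eta_{\mu\nu}$ [16]. In $d$ dimensions it equals $\sigma(d-2)\mathcal L_2$ plus a source $\xi=2\chi$.

In the first term we rescale $\Phi\to[1-(d-2)\sigma/2]\Phi$. Vertices of the form (A.7) contain derivatives only through $\varphi_i\partial\varphi_j-\varphi_j\partial\varphi_i$, so the rescaling generates no quartic terms with $\partial\sigma$. What remains is $(d-2)$ times two sources: a diagonal one, $S=-t/2$, and minus the quartic Lagrangian.

Eqs. (B.1)–(B.3) then give

$$
\frac{w}{F^2}\sum_i\frac t2\,\tau_iJ_i+t\,\Pi_{\pi K}'-\Pi_{\pi K}(y)=\frac w{F^2}\sum_i\tau_i\Big(\frac t2J_i+I_i\Big).
$$

We multiply by $d-2$ and add $2w\sum_i\tau_im_i^2J_i/F^2$ from the source $2\chi$. The identity $(d-2)I_i=-2m_i^2J_i(0)$ then gives the loops in eq. (3.10). Since $\sum_i\tau_i=\frac5{12}m_K^2$, the finite remainder of $(d-4)$ times the pole only redefines $n_1$.

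The $N_i$ do not contribute. Their bilinear terms are removed by a constant linear redefinition, which commutes with minimal coupling to the metric.

The curvature operators $R\langle\lambda_6\chi_+\rangle$, $R\langle\lambda_6L_\mu L^\mu\rangle$ and $R^{\mu\nu}\langle\lambda_6L_\mu L_\nu\rangle$ do contribute. They span the three structures $m_K^2t$, $ty$ and $\Delta^2-t^2$. The strong curvature operators [16] enter through eq. (A.3), and only shift the same constants $n_{1,2,3}$.

**The weak Lagrangian.** Here the source is the only weak vertex, so we use the original fields. The bilinear source is $\frac12\sigma w(\partial\Phi\cdot\partial\Phi)_{23}$, with vertex $\frac14w(k_i^2+k_{i'}^2-t)$.

Weighting table 2 with the flavor content of $(\Phi^2)_{23}$ gives $(a,b,c)=(\frac52,\frac92,2\Sigma)$ for $K\pi$, and $(\frac12,-\frac32,\frac23\Delta)$ for $K\eta$. The on-shell part of the vertex multiplies eq. (B.1) and gives the $b_{K\pi}$ and $b_{K\eta}$ terms in eq. (3.11).

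The off-shell part cancels a propagator. In units of $w/24F^2$ it gives

$$
-\tfrac12I_i\big[a(2t-\Sigma-2m_i^2)+c+b\Delta\big]-\tfrac12I_{i'}\big[a(2t-\Sigma-2m_{i'}^2)+c-b\Delta\big].
$$

For the quartic source we use eq. (A.1). With an internal meson of mass $m$, the value of $v$ is $-2(y+m^2)$ for external slots (12) or (34), and $y+m^2$ for (13) or (24). It is $3m^2-y$ for (14), and $3y-m^2$ for (23).

In units of $w/24F^2$, the tadpoles are

$$
\begin{aligned}
\text{bubbles:}&\quad\big(\tfrac52y,\ 3y+\tfrac13\Delta,\ \tfrac12y+\tfrac13\Delta\big),\\
\text{off-shell:}&\quad-\tfrac12\big(5t-5m_K^2-m_\pi^2,\ 6t-\tfrac13(10m_K^2+14m_\pi^2),\ t+\tfrac13(m_K^2-7m_\pi^2)\big),\\
\text{quartic:}&\quad\big(2m_\pi^2-10y,\ -6m_K^2-14y,\ -2m_\eta^2-6y\big),\\
\text{wave functions:}&\quad\tfrac12y\,(11,10,3).
\end{aligned}
$$

Their sum is the second line of eq. (3.11).

The counterterms are $y\Omega-\mathcal N$ at $L_i=0$, plus the wave function term $-\frac14y(z_{12}+z_{13})$. To these we add the operators in which the weak spurion is differentiated [12]:

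$$
\partial_\mu\sigma\,\partial^\mu\langle\lambda_6L_\nu L^\nu\rangle,\quad
\partial_\mu\sigma\,\partial^\mu\langle\lambda_6\chi_+\rangle,\quad
i\partial_\mu\sigma\langle\lambda_6[\chi_+,L^\mu]\rangle,\quad
i\partial_\mu\sigma\langle\lambda_6\{\chi_-,L^\mu\}\rangle .
$$

Their matrix elements are proportional to $ty$, $m_K^2t$, $\Delta(t+\Delta)$ and $\Delta(t+\Delta)-2m_K^2t$, respectively. This defines $n_{4,5,6}$ and completes eq. (3.11).
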